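\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\title{Local exchanges: improved bounds for Rad\'o's covering problem\\ on squares and other shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1928, T.~Rad\'o asked for the largest constant $F_2$ such that every finite family of axis-parallel squares has a pairwise disjoint subfamily covering a fraction $F_2$ of the area of its union. Vitali's greedy argument gives $F_2\geq 1/9$, and successive refinements have reached $1/8.4797$. We replace the greedy choice by an exchange argument and prove that $F_2\geq 1/6.778$. The same proof improves the bound for three-dimensional cubes from about $1/26.5$ to $1/19.05$. We also give an $O(n\log n)$-time algorithm that, for any fixed $\eps>0$, selects from $n$ squares a disjoint subfamily covering a fraction $(1-\eps)F_2$ of the union. Its analysis shows that $F_2$ is a computable number. Finally, we improve R.~Rado's 1949 bound for unit disks from $1/4.411$ to $1/4.360$.
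\end{abstract}

\section{Introduction}\label{s:intro}

Covering lemmas extract from a family of overlapping sets a disjoint subfamily that keeps a fixed fraction of the covered volume. They have been a basic tool in analysis since the work of Vitali~\cite{Vitali}, and their optimal constants are the subject of one of the oldest open problems on geometric intersection graphs (see~\cite[Problem D6]{CFG} and the survey~\cite{survey}). This paper is mainly about the original case of the problem, axis-parallel squares of arbitrary sizes.

Throughout, squares and cubes are closed and axis-parallel, and families are finite. A family is \emph{independent} if its members are pairwise disjoint, and its \emph{volume} is the volume of its union. We consider the following constants.

\begin{itemize}
\item \emph{Cubes of arbitrary sizes}: $F_d$ is the largest $c$ such that every family of cubes in $\RR^d$ has an independent subfamily with at least $c$ times its volume.
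\item \emph{Unit disks}: $f$ is the analogous constant for families of closed unit disks in the plane.
\end{itemize}

Repeatedly choosing a largest cube and discarding those that meet it gives $F_d\geq 3^{-d}$, while $2^d$ congruent cubes around a common vertex give $F_d\leq 2^{-d}$. T.~Rad\'o~\cite{TRado} proved that $F_1=1/2$ and conjectured that $F_2=1/4$. The conjecture holds for congruent squares~\cite{Sokolin,RRado}, but Ajtai~\cite{Ajtai} disproved it in general. The lower bound $1/9$ was raised to $1/8.75$ by R.~Rado~\cite{RRado} in 1949, to $1/8.6$ by Zalgaller~\cite{Zalgaller} in 1960, and to $1/8.4797$ by Bereg, Dumitrescu and Jiang~\cite{BDJ} in 2010. The last paper also shows that $F_2\leq 1/4-1/384$. The resulting estimate $0.1179<F_2<0.2474$ has stood since then~\cite{Wengiel}.

In higher dimensions, the refinement of the greedy argument in~\cite{BDJ} subtracts about $1/2$ from the denominator $3^d$. Dall'Ara~\cite{DallAra} proved that $F_d\geq (e^{-1}+o(1))\,2^{-d}/(d\log d)$, and his explicit estimates improve on $3^{-d}$ for $d\geq 14$.

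For unit disks, R.~Rado~\cite{RRado} proved that $f\geq \pi/(8\sqrt3)\approx 0.2267$, and the conjectured value is $1/4$. Xie and Ge~\cite{XieGe} obtained the fraction $2/(3^d+2^d)$ for translates of any centrally symmetric convex body, and exponential improvements for high-dimensional balls followed~\cite{DD,Wengiel}. These bounds do not improve on Rado's in the plane.

On the algorithmic side, an independent subfamily of squares of nearly maximum area can be found with the approximation schemes for weighted independent sets~\cite{EJS,Chan}. Such a subfamily covers a fraction $(1-\eps)F_2$ of the union, but the faster of these schemes takes $n^{O(1/\eps)}$ time.

\paragraph{Our results.}
We analyze an independent subfamily that maximizes the sum of the $p$-th powers of the side lengths, for a suitable $p$ larger than the dimension (Section~\ref{s:method}). This gives
$$F_2\geq 1/6.778>0.1475,$$
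as well as new bounds for cubes of low dimension (Section~\ref{s:cubes}). The exact value of $F_2$ remains open. Table~\ref{t:table} compares the new and previous bounds.

\begin{table}[ht]
\begin{center}
\begin{small}
\begin{tabular}{l|ll|ll|ll}
 & squares & & cubes in $\RR^3$ & & unit disks & \\
\hline
\rule{0pt}{3ex}previous fraction & $1/8.4797$ & \cite{BDJ} & about $1/26.5$ & \cite{BDJ} & $1/4.411$ & \cite{RRado}\\
new fraction & $1/6.778$ & Thm.~\ref{t:squares} & $1/19.05$ & Thm.~\ref{t:cubes} & $1/4.360$ & Thm.~\ref{t:disks}
\end{tabular}
\end{small}
\end{center}
\caption{\label{t:table}Fractions of the union that an independent subfamily can always cover.}
\end{table}

In Section~\ref{s:algorithm}, we attain the fraction $(1-\eps)F_2$ in $O(n\log n)$ time. No algorithm can guarantee more than $F_2$, and ours does not need to know this value. As a consequence, families of $2^{O(\eps^{-1}\log(2/\eps))}$ squares determine $F_2$ to within $\eps$. The bound for unit disks comes from a separate short argument (Section~\ref{s:disks}). Section~\ref{s:conclusion} discusses the limits of the method and some open questions.

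\section{The exchange method}\label{s:method}

Suppose first that all squares are congruent, and let $I$ be a maximum independent subfamily. Every square meets a member of $I$. The squares that meet only a given $R\in I$ intersect pairwise, since otherwise two of them could replace $R$. Every other square can divide its area between two members of $I$. This count underlies Fajtlowicz's bound on the independence number of a graph~\cite{Fajtlowicz}. Xie and Ge~\cite{XieGe} used it for translates of a convex body, and theirs is the closest earlier argument to ours.

Two difficulties appear when the sizes vary. A member of $I$ may meet much larger squares, so its neighborhood has no bounded area. It may also have many disjoint small neighbors that meet no other member of $I$. We deal with both as follows.

\begin{enumerate}
\item Give a cube of side $s$ the weight $s^p$, and take an independent subfamily $I$ of maximum weight.
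\item Assign each covered point to a largest cube containing it, and distribute the point among the members of $I$ that meet this cube.
\item Bound the share received by $R\in I$ by a geometric term plus a term that measures the benefit of exchanging $R$ for that cube.
\item Integrate both terms after deforming all the neighbors of $R$ to the size of $R$.
\end{enumerate}

A large exponent $p$ limits the contribution of the large neighbors, and a small exponent limits that of the small neighbors. For squares we take $p=3$. The device of optimizing a power of the true weight is due to Berman~\cite{Berman}, who used it for local search in claw-free graphs. Most of the work lies in step~4, where the deformation has to preserve intersections and account for volume at all scales at once.

\paragraph{Definitions.}
We write $|E|$ for the volume of a set $E$ and $v(\CC)$ for the volume of a family $\CC$. The side of a cube $Q$ is $s(Q)$. For a box $B$, we write $tB$ for its dilation by a factor $t$ about its center.

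Let $\CC$ be a family of cubes in $\RR^d$ with union $U$, listed in non-increasing order of side. The \emph{owner} $Q(x)$ of a point $x\in U$ is the first cube that contains $x$, and $s(x)=s(Q(x))$. Thus no cube of $\CC$ containing $x$ has side greater than $s(x)$.

Fix $p>0$ and an independent $I\subseteq\CC$ maximizing $\sum_{R\in I}s(R)^p$. For $Q\in\CC$, let $N(Q)$ be the set of members of $I$ that meet $Q$. It is nonempty by the choice of $I$. For $R\in N(Q)$, the \emph{share} and the \emph{surplus} of $Q$ at $R$ are
$$
\sigma_R(Q)=\frac{\min\{s(R),s(Q)\}^p}{\sum_{R'\in N(Q)}\min\{s(R'),s(Q)\}^p}
$$
and
$$
e_R(Q)=\frac{1}{s(R)^p}\max\Big\{0,\ s(Q)^p-\sum_{R'\in N(Q)\setminus\{R\}}s(R')^p\Big\}.
$$
Let $X_R$ be the set of points of $U$ whose owner meets $R$. The \emph{load} of $R$ is
$$\mathrm{load}(R)=\int_{X_R}\sigma_R(Q(x))\,dx.$$
The shares of each cube add up to $1$, so
\begin{equation}\label{eq:load}
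v(\CC)=\sum_{R\in I}\mathrm{load}(R).
\end{equation}

\section{Bounds for squares and cubes}\label{s:cubes}

We first bound the load of a single member of $I$ in terms of a few parameters. We then choose the parameters and apply~\eqref{eq:load}.

Fix $R\in I$. Shares and surpluses are invariant under translation and scaling, so we assume that $R=[0,1]^d$ and drop the subscript from $\sigma_R$, $e_R$ and $X_R$. A \emph{neighbor} is a cube of $\CC$ that meets $R$, including $R$ itself.

\begin{lem}\label{l:exchange}
If $Q_1,\ldots,Q_m$ are pairwise disjoint neighbors, then $\sum_i e(Q_i)\leq 1$. Moreover, for a neighbor $Q$ of side $r$ and $\mu=\min\{1,r^p\}$,
\begin{equation}\label{eq:share}
0\leq e(Q)\leq\mu
\qquad\text{and}\qquad
\sigma(Q)\leq\frac{\mu}{\mu+r^p-e(Q)}.
\end{equation}
\end{lem}
\begin{proof}
For the first statement, we may assume that every $e(Q_i)$ is positive. Remove $\bigcup_i N(Q_i)$ from $I$ and add $Q_1,\ldots,Q_m$. The result is independent, and the change in weight is at least
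$$
\sum_i\Big(s(Q_i)^p-\sum_{R'\in N(Q_i)\setminus\{R\}}s(R')^p\Big)-1=\sum_i e(Q_i)-1.
$$
By the choice of $I$, this is not positive.

The case $m=1$ gives $e(Q)\leq1$, and $0\leq e(Q)\leq r^p$ holds by definition. The numerator of $\sigma(Q)$ is $\mu$. The terms of its denominator with $R'\neq R$ add up to at least
$$
\min\Big\{r^p,\sum_{R'\in N(Q)\setminus\{R\}}s(R')^p\Big\}=r^p-e(Q),
$$
which proves~\eqref{eq:share}.
\end{proof}

Partition $\RR^d$ into $3^d$ \emph{zones}, each a product of intervals chosen from $(-\infty,0)$, $[0,1]$ and $(1,\infty)$. Let $j(x)$ be the number of coordinates of $x$ outside $[0,1]$. This number is constant on each zone, and it equals $j$ on $\binom dj2^j$ zones.

Let $\bar x$ be the point of $R$ nearest to $x$. An interval that contains a number and meets $[0,1]$ also contains the point of $[0,1]$ nearest to that number. Applying this to each coordinate, we see that
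\begin{equation}\label{eq:segment}
\text{a neighbor that contains $x$ contains the whole segment from $x$ to $\bar x$.}
\end{equation}
For $r>0$, define
$$\phi_r(x)=\bar x+\frac{x-\bar x}{r}.$$
This map fixes $R$ pointwise, and it changes neither the zone of $x$ nor the point $\bar x$. On each zone it is affine with determinant $r^{-j(x)}$. For $x\in X$, let $\phi(x)=\phi_{s(x)}(x)$.

\begin{lem}\label{l:zones}
For every measurable $Y\subseteq X$, we have $|\phi(Y)|=\int_Y s(x)^{-j(x)}\,dx$. If $Y$ lies in a single zone, this quantity is at most $1$.
\end{lem}
\begin{proof}
We first show that $\phi$ is injective. Suppose that $\phi(x)=\phi(y)$, with $s(x)\geq s(y)$. Then $\bar x=\bar y$ and
$$y=\bar x+\frac{s(y)}{s(x)}(x-\bar x).$$
By~\eqref{eq:segment}, the cube $Q(x)$ contains $y$, so $s(y)\geq s(x)$. Hence $s(y)=s(x)$ and $y=x$.

Now split $Y$ according to zone and owner. On each of the finitely many pieces, $\phi$ is affine with determinant $s(x)^{-j(x)}$, and the images are disjoint. This proves the formula. Finally, \eqref{eq:segment} gives $\|x-\bar x\|_\infty\leq s(x)$, so $\phi(X)\subseteq[-1,2]^d$. Each zone meets $[-1,2]^d$ in a set of volume $1$.
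\end{proof}

The map $\phi$ will also serve to deform the neighbors smaller than $R$. Larger neighbors will instead be shrunk to unit cubes. To control the volume lost in this way, we use a standard fact about dilations.

\begin{lem}\label{l:dilation}
For axis-parallel boxes $B_1,\ldots,B_m$ in $\RR^d$ and $t\geq1$, we have $|\bigcup_i tB_i|\leq t^d\,|\bigcup_iB_i|$.
\end{lem}
\begin{proof}
For $d=1$, if $B_i$ lies in a component $J$ of the union, then $tB_i\subseteq tJ$. Summing over the components proves the claim. In general, dilate the boxes in one coordinate at a time. By the one-dimensional case and Fubini's theorem, each step multiplies the volume of the union by at most $t$.
\end{proof}

\begin{lem}\label{l:shrink}
Let $Q_1,\ldots,Q_m$ be cubes of sides $s_1\geq\cdots\geq s_m\geq1$, let $V_i=Q_i\setminus(Q_1\cup\cdots\cup Q_{i-1})$, and let $Q_i^*\subseteq Q_i$ be arbitrary unit cubes. Then
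$$\sum_{i=1}^m |V_i|\,s_i^{-2d}\leq\Big|\bigcup_{i=1}^m Q_i^*\Big|.$$
\end{lem}
\begin{proof}
Interpolating linearly between $Q_i^*$ and $Q_i$ gives nested cubes $Q_i(t)$ of side $t\in[1,s_i]$, with $Q_i(1)=Q_i^*$ and $Q_i(s_i)=Q_i$. For $t$ in this range, let
$$A_i(t)=|Q_1(t)\cup\cdots\cup Q_i(t)|.$$

We claim that $A_i(t)\,t^{-2d}$ is non-increasing in $t$. For $1/2<\rho\leq1$, a cube of side $\rho t$ inside a cube $Q$ of side $t$ contains $(2\rho-1)Q$. Lemma~\ref{l:dilation} therefore gives $A_i(\rho t)\geq(2\rho-1)^dA_i(t)$ whenever $\rho t\geq1$. For any $\rho\in[1/t,1]$ and large $M$, applying this $M$ times with ratio $\rho^{1/M}$ gives
$$A_i(\rho t)\geq\big(2\rho^{1/M}-1\big)^{dM}A_i(t).$$
The factor tends to $\rho^{2d}$ as $M\to\infty$, which proves the claim.

For $i\geq2$, the set $V_i$ lies in $Q_i(s_i)$ and avoids all earlier cubes, so $A_i(s_i)\geq A_{i-1}(s_i)+|V_i|$. By the claim,
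$$A_i(s_i)\,s_i^{-2d}\geq A_{i-1}(s_{i-1})\,s_{i-1}^{-2d}+|V_i|\,s_i^{-2d}.$$
Since $A_1(s_1)=|V_1|$ and $A_m(1)\geq A_m(s_m)\,s_m^{-2d}$, the lemma follows.
\end{proof}

We can now bound the total surplus. For $x\in X$, let
$$
g(x)=\begin{cases}s(x)^{-j(x)}&\text{if } s(x)<1,\\ s(x)^{-2d}&\text{if } s(x)\geq1.\end{cases}
$$
The next proof reduces to the lattice averaging used for congruent cubes in~\cite{Sokolin,RRado}.

\begin{lem}\label{l:surplus}
We have $\int_X e(Q(x))\,g(x)\,dx\leq 2^d$.
\end{lem}
\begin{proof}
We associate a unit cube $Q^*$ with each neighbor $Q$. Let $r=s(Q)$.
\begin{itemize}
\item If $r\geq1$, choose $Q^*$ with $Q\cap R\subseteq Q^*\subseteq Q$. This is possible because the sides of the box $Q\cap R$ are at most $1$.
\item If $r<1$, choose $Q^*\supseteq\phi_r(Q)$. This is possible because $\phi_r$ acts on each coordinate as a continuous increasing function with slopes at most $1/r$, so $\phi_r(Q)$ is a box with sides at most $1$.
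\end{itemize}
In both cases $Q\cap R\subseteq Q^*$. Pairwise intersecting axis-parallel boxes have a common point. Hence, if two neighbors $Q_1,Q_2$ intersect, they do so inside $R$, and then $Q_1^*,Q_2^*$ intersect as well.

For $z\in\RR^d$, let $e^*(z)$ be the largest $e(Q)$ over the neighbors with $z\in Q^*$, or $0$ if there is none. Fix $L>2$ and $z\in\RR^d$. At each point of $z+L\ZZ^d$ where $e^*$ is positive, pick a neighbor attaining the maximum. The associated unit cubes are pairwise disjoint, and therefore so are the picked neighbors. Lemma~\ref{l:exchange} gives $\sum_{w\in L\ZZ^d}e^*(z+w)\leq1$. Integrating over $z\in[0,L)^d$ and letting $L$ tend to $2$, we obtain
\begin{equation}\label{eq:lattice}
\int_{\RR^d}e^*(z)\,dz\leq2^d.
\end{equation}

Next we compare level sets. Fix $t>0$, and let
$$Y=\{x\in X: e(Q(x))>t\},\qquad Y^*=\{z\in\RR^d: e^*(z)>t\}.$$
Split $Y$ into the part $Y_1$ where $s(x)\geq1$ and the part $Y_0$ where $s(x)<1$. Let $W\subseteq Y^*$ be the union of the cubes $Q^*$ over all neighbors with $s(Q)\geq1$ and $e(Q)>t$. Apply Lemma~\ref{l:shrink} to these neighbors, in the order of $\CC$. The points owned by the $i$-th of them lie in $V_i$, so
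$$\int_{Y_1}g(x)\,dx\leq|W|.$$

Now let $x\in Y_0$. We have $\phi(x)\in Q(x)^*\subseteq Y^*$, and we claim that $\phi(x)\notin W$. Otherwise $\phi(x)\in Q^*\subseteq Q$ for some neighbor $Q$ with $s(Q)\geq1$. The point of $R$ nearest to $\phi(x)$ is $\bar x$. Since $s(x)<1$, the point $x$ lies on the segment from $\phi(x)$ to $\bar x$. By~\eqref{eq:segment} we get $x\in Q$, contradicting $s(x)<1$. Thus, by Lemma~\ref{l:zones},
$$\int_{Y_0}g(x)\,dx=|\phi(Y_0)|\leq|Y^*\setminus W|.$$

Adding the two estimates gives $\int_Y g(x)\,dx\leq|Y^*|$. Integrating over $t>0$, the left side becomes $\int_Xe(Q(x))\,g(x)\,dx$ and the right side becomes $\int e^*(z)\,dz$. The lemma follows from~\eqref{eq:lattice}.
\end{proof}

Lemmas~\ref{l:zones} and~\ref{l:surplus} reduce the problem to inequalities in one variable.

\begin{thm}\label{t:general}
Let $p>0$ and $b,a_0,\ldots,a_d\geq0$ satisfy
\begin{enumerate}
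\item[(i)] $r^j\leq a_j(1+r^p)$ for $r\geq1$ and $0\leq j\leq d$;
\item[(ii)] $r^{-p}\leq a_jr^{-j}+b\,r^{-2d}$ for $r\geq1$ and $0\leq j\leq d$; and
\item[(iii)] $r^j\leq a_j+b\,r^p$ for $0<r\leq1$ and $1\leq j\leq d$.
\end{enumerate}
Let $c=2^db+\sum_{j=0}^d\binom dj2^ja_j$. Then $\mathrm{load}(R)\leq c\,|R|$ for every $R\in I$, and consequently $F_d\geq1/c$.
\end{thm}
\begin{proof}
Normalize $R$ as above. Let $x\in X$, and write $r=s(x)$, $j=j(x)$, $e=e(Q(x))$ and $\mu=\min\{1,r^p\}$. We claim that
\begin{equation}\label{eq:pointwise}
\frac{\mu}{\mu+r^p-e}\leq a_jr^{-j}+b\,e\,g(x).
\end{equation}
By Lemma~\ref{l:exchange}, $e\in[0,\mu]$. On this interval the left side is convex in $e$ and the right side is affine, so it suffices to check $e=0$ and $e=\mu$.

If $r\geq1$, then $\mu=1$, and the two cases are exactly (i) and (ii). If $r<1$, then $\mu=r^p$. Also $x\notin R$, since $R\in\CC$ has side $1$, so $j\geq1$. For $e=0$ the left side is $1/2$, and (i) at $r=1$ gives $1/2\leq a_j\leq a_jr^{-j}$. For $e=r^p$ the claim reads $1\leq(a_j+b\,r^p)r^{-j}$, which is (iii).

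By~\eqref{eq:share}, the right side of~\eqref{eq:pointwise} bounds $\sigma(Q(x))$. Integrate it over $X$, using Lemma~\ref{l:zones} on each zone for the first term and Lemma~\ref{l:surplus} for the second. This gives $\mathrm{load}(R)\leq c$. Undoing the normalization and summing in~\eqref{eq:load}, we obtain $v(\CC)\leq c\,v(I)$.
\end{proof}

Our main result is the following instance.

\begin{thm}\label{t:squares}
In any family of axis-parallel squares, an independent subfamily that maximizes the sum of the third powers of the sides covers at least $1/6.778$ of the area of the union. In particular, $F_2\geq1/6.778$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{t:general} with
$$d=2,\qquad p=3,\qquad b=0.47,\qquad a_0=a_2=0.53,\qquad a_1=0.562.$$
Since every $a_j$ is at least $a_2$, it suffices to check (i) and (ii) for $j=2$. The inequality of arithmetic and geometric means gives $1+r^3/2+r^3/2\geq3r^2/4^{1/3}$. Condition (i) follows because $4^{1/3}<1.59$. After multiplication by $r^4$, condition (ii) becomes
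$$0\leq0.53r^2-r+0.47=(r-1)(0.53r-0.47),$$
which holds for $r\geq1$.

For (iii) with $j=1$, the maximum of $r-0.47r^3$ over $r>0$ is $2/(3\sqrt{1.41})<0.562$. For $j=2$, the function $r^2-0.47r^3$ increases on $(0,1]$ and equals $0.53$ at $r=1$. Finally,
$$c=4\cdot0.47+0.53+4\cdot0.562+4\cdot0.53=6.778.\qedhere$$
\end{proof}

A simpler choice of parameters works in every dimension.

\begin{thm}\label{t:cubes}
For every $d\geq1$,
$$
\frac1{F_d}\leq 2^{d-1}+\frac12+\sum_{j=1}^d\binom dj2^j\Big(1-\frac j{2d}\Big)\Big(\frac jd\Big)^{j/(2d-j)}.
$$
In particular, $F_3\geq1/19.05$ and $F_4\geq1/53.36$.
\end{thm}
\begin{proof}
Take $p=2d$ and $b=a_0=1/2$. For $1\leq j\leq d$, let
$$a_j=\max_{0<r\leq1}\Big(r^j-\frac{r^{2d}}2\Big)=\Big(1-\frac j{2d}\Big)\Big(\frac jd\Big)^{j/(2d-j)},$$
where the maximum is attained at $r^{2d-j}=j/d$. Condition (iii) holds by definition, and $r=1$ shows that $a_j\geq1/2$. For $r\geq1$, condition (i) follows from $r^j\leq r^d\leq(1+r^{2d})/2$, and condition (ii) follows from $r^{-j}\geq r^{-2d}$.
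\end{proof}

\section{An algorithm for squares}\label{s:algorithm}

The subfamily in Theorem~\ref{t:squares} is defined by an optimization problem. We now show how to attain even the optimal fraction $F_2$, up to a factor $1-\eps$, in near-linear time. We treat squares of comparable sizes in a bounded region first, and then remove both restrictions.

The reduction uses the shifting strategy of Hochbaum and Maass~\cite{HM}, applied to both positions and sizes. Grids at several scales appear in~\cite{EJS,Chan}, and separated scales were used for Rad\'o's problem by Dall'Ara~\cite{DallAra}. From da Fonseca, Pereira de S\'a and de Figueiredo~\cite{FSF} we take the technique of replacing each shifted subproblem by a coreset, with one object per cell of a grid in parameter space.

Let $F^{(N)}$ be defined like $F_2$, but for families of at most $N$ squares, so that $F_2\leq F^{(N)}\leq1$. Fix $0<\eps<1$, and let
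$$k=\lceil25/\eps\rceil,\qquad N=k^{6k}.$$
We regard $\eps$ as a constant and use a real-RAM with the floor and logarithm functions.

\begin{lem}\label{l:group}
Let $G$ be a family of $m$ squares with sides in $[Lk^{2-2k},L)$, all lying in the interior of a square of side $kL$. In $O(m)$ time one can find an independent $J_G\subseteq G$ with
$$v(G)\leq(1+3/k)^2\,v(J_G)/F^{(N)}.$$
\end{lem}
\begin{proof}
Describe each square by its center and its side. The resulting points of $\RR^3$ lie in a cube of side $kL$. Divide this cube into $N$ cells of side $\delta=Lk^{1-2k}$, and form $G'$ by keeping one square from each nonempty cell. Let $J_G$ be an independent subfamily of $G'$ of maximum area, found by exhaustive search. Then $v(J_G)\geq F^{(N)}v(G')$.

Suppose that $Q\in G$ and $Q'\in G'$ come from the same cell. Every point of $Q$ is within $L_\infty$ distance $s(Q')/2+3\delta/2$ of the center of $Q'$. Since $\delta\leq s(Q')/k$, this gives $Q\subseteq(1+3/k)Q'$. By Lemma~\ref{l:dilation}, $v(G)\leq(1+3/k)^2v(G')$.
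\end{proof}

\begin{thm}\label{t:algorithm}
Given a family $\CC$ of $n$ squares, one can find in $O(n\log n)$ time an independent subfamily of area at least $(1-\eps)F^{(N)}v(\CC)\geq(1-\eps)F_2\,v(\CC)$.
\end{thm}
\begin{proof}
The \emph{level} of a square $Q$ is the integer $\ell$ with $k^{2\ell}\leq s(Q)<k^{2\ell+2}$. For each pair $i,j\in\{0,\ldots,k-1\}$, perform the following steps.
\begin{enumerate}
\item Discard the squares whose level is congruent to $i$ modulo $k$. For each $\ell\equiv i\pmod k$, the squares of levels $\ell-k+1,\ldots,\ell-1$ form a \emph{band} of \emph{height} $L=k^{2\ell}$. Their sides lie in $[Lk^{2-2k},L)$, while the squares of higher bands have sides at least $k^2L$.
\item In each band of height $L$, discard the squares that meet the grid formed by the horizontal and vertical lines with coordinates in $(j+k\ZZ)L$. The remaining squares of this band inside one grid cell form a \emph{group}.
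\item Compute $J_G$ for each group $G$ by Lemma~\ref{l:group}.
\item Call a group \emph{blocked} if its closed cell meets a square of $J_H$ for some group $H$ in a higher band. Let $S_{i,j}$ be the union of the families $J_G$ over the unblocked groups.
\end{enumerate}
Return the family $S_{i,j}$ of largest area. Each $S_{i,j}$ is independent: groups of the same band lie in disjoint open cells, and step~4 excludes intersections between bands.

The groups are formed by sorting, and step~3 takes $O(n)$ time. A cell is smaller than every square of a higher band, so it meets such a square exactly when one of its corners lies in that square. For step~4 it thus suffices to find, for each corner, the highest band with a square from step~3 containing it. This takes $O(n\log n)$ time by a plane sweep. Here we use the structure of Agarwal \emph{et al.}~\cite{stabbing}, which supports insertions and deletions of weighted intervals, and reports the largest weight of an interval containing a query point, in $O(\log n)$ amortized time per operation.

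We turn to the area. Choose $i$ and $j$ independently and uniformly at random. A square is discarded in step~1 with probability $1/k$. A square of side less than $L$ meets at most one vertical and one horizontal line with coordinate in $L\ZZ$, so it is discarded in step~2 with probability at most $2/k$. Each covered point therefore stays covered with probability at least $1-3/k$. Hence, for some pair $i,j$, the union $U'$ of all groups satisfies
\begin{equation}\label{eq:survive}
|U'|\geq(1-3/k)\,v(\CC).
\end{equation}
Fix this pair, and write $S=S_{i,j}$.

Consider a blocked group with cell $C_0$. This cell meets a square $Q_1$ chosen in step~3 from a higher group, whose cell we call $C_1$. If that group is also blocked, then $C_1$ meets a chosen square $Q_2$ of a still higher group, and so on. The sequence ends at a square $Q_m\in S$. For $1\leq t\leq m$ we have $s(C_{t-1})\leq s(Q_t)/k\leq s(C_t)/k$. Consecutive cells intersect, and $C_{m-1}$ meets $Q_m$. Every point of $C_0$ is thus within $L_\infty$ distance
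$$s(C_0)+\cdots+s(C_{m-1})\leq\frac{s(Q_m)}{k-1}\leq\frac{2s(Q_m)}k$$
of $Q_m$, which means that $C_0\subseteq(1+4/k)Q_m$.

The square $Q_m$ itself belongs to an unblocked group. Consequently, $U'$ is covered by the unblocked groups together with the frames $(1+4/k)Q\setminus Q$ for $Q\in S$. Using Lemma~\ref{l:group}, $F^{(N)}\leq1$ and $k\geq25$, we obtain
$$
|U'|\leq\Big(1+\frac3k\Big)^2\frac{v(S)}{F^{(N)}}+\Big(\Big(1+\frac4k\Big)^2-1\Big)v(S)\leq\Big(1+\frac{15}k\Big)\frac{v(S)}{F^{(N)}}.
$$
Together with~\eqref{eq:survive}, this gives $v(S)\geq(1-18/k)F^{(N)}v(\CC)\geq(1-\eps)F^{(N)}v(\CC)$.
\end{proof}

Since the guarantee holds for families of any size, it also bounds $F_2$ from below.

\begin{thm}\label{t:computable}
We have $(1-\eps)F^{(N)}\leq F_2\leq F^{(N)}$. In particular, $F_2$ is a computable real number.
\end{thm}
\begin{proof}
The inequalities follow from Theorem~\ref{t:algorithm} and the definitions. By inclusion--exclusion, the area of a union of at most $N$ squares is a semialgebraic function of their coordinates. For rational $c$, the statement $F^{(N)}\geq c$ is therefore a sentence in the first-order theory of the reals, which is decidable~\cite{Tarski}. Binary search then approximates $F^{(N)}$ to any precision, and hence $F_2$ as well.
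\end{proof}

\section{A bound for unit disks}\label{s:disks}

Rado's bound for unit disks comes from shifting a triangular lattice and choosing one center near each lattice point~\cite{RRado}. We improve it by changing the meaning of ``near'', which permits a denser lattice. The region we use is the truncated disk that Croft~\cite{Croft} introduced to build dense sets avoiding a given distance.

\begin{thm}\label{t:disks}
We have
$$f\geq\frac{\pi+3}{4\sqrt3\,\big(1+\cos\frac{\pi}{12}\big)^2}>0.22936>\frac1{4.360}.$$
\end{thm}
\begin{proof}
Let $h=\cos(\pi/12)$, and let $\Lambda$ be a triangular lattice with minimum distance $2+2h$. Its fundamental domain has area $D=2\sqrt3(1+h)^2$. Consider the open regular hexagon of inradius $h$, centered at the origin, whose sides are perpendicular to the shortest vectors of $\Lambda$. Let $T$ be its intersection with the unit disk centered at the origin. The hexagon cuts off six disjoint caps of area $\pi/12-1/4$ each, so $|T|=(\pi+3)/2$.

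Points in distinct translates of $T$ by $\Lambda$ are more than $2$ apart. For lattice points at minimum distance, this follows by projecting onto the line through them. All other pairs of lattice points are at distance at least $\sqrt3(2+2h)>4$.

Let $P$ be the set of centers of a family of unit disks with union $U$. Rotate $T$ and $\Lambda$ together by a uniformly random angle. A point at distance $t$ from the origin then lies in $T$ with a probability $\psi(t)$, which is non-increasing because $T$ is convex and contains the origin. A point $x$ lies in $P+T$ with probability at least $\psi(\mathrm{dist}(x,P))$.

The Voronoi diagram of $P$ divides $U$ into pieces, each of which is convex, contains its center, and lies in the unit disk around it. Along a ray of length $0<\lambda\leq1$ from the center, the monotonicity of $\psi$ gives
$$\frac{\int_0^\lambda\psi(t)\,t\,dt}{\int_0^\lambda t\,dt}\geq\frac{\int_0^1\psi(t)\,t\,dt}{\int_0^1t\,dt}=\frac{|T|}\pi.$$
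Integrating over each piece in polar coordinates, we find that the expected area of $P+T$ is at least $|T||U|/\pi$. Fix a rotation that attains this value.

By averaging, some translate of $\Lambda$ has at least $|T||U|/(\pi D)$ points in $P+T$. For each such point $z$, choose a center in $z-T=z+T$. The chosen centers are more than $2$ apart, so their disks are pairwise disjoint and have total area at least $|T||U|/D$.
\end{proof}

\section{Conclusion}\label{s:conclusion}

Together with the upper bound of~\cite{BDJ}, Theorem~\ref{t:squares} narrows Rad\'o's constant to $0.1475<F_2<0.2474$. Theorem~\ref{t:algorithm} attains this constant up to any fixed relative error in $O(n\log n)$ time. We have not determined its value, and the computation in Theorem~\ref{t:computable} is far too large to carry out.

Little can be gained by tuning the parameters of Theorem~\ref{t:general}. At $r=1$, conditions (i) and (ii) force $a_j\geq\max\{1/2,1-b\}$. Hence $c\geq(3^d+2^d)/2$, which is $6.5$ in the plane. This is the value that the exchange count gives for congruent bodies~\cite{XieGe}, so allowing arbitrary sizes costs only $0.278$ in our analysis.

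We close with some questions. Can exchanges centered at several members of $I$ at once prove that $F_2\geq1/6$? Lemma~\ref{l:surplus} uses the fact that pairwise intersecting boxes have a common point; is there a substitute for disks of arbitrary radii? Do families of size polynomial in $1/\eps$ already determine $F_2$ to within $\eps$?

\end{document}
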